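\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\FF}{\mathfrak F}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Prim}{\operatorname{Prim}}

\title[The primitive ideals of the Farey AF algebra]
{The primitive ideals of the Farey AF algebra\\ as limits of evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boca and Mundici describing the
primitive ideals of the Farey AF algebra, their quotients and their
topology. It rests on one norm identity and on the existence of monotone
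subsequences. We also derive Boca's braiding relations from four products
of $3\times3$ matrices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every rational number in $[0,1]$ is reached from $\frac01$ and $\frac11$
by repeatedly inserting the mediant $\frac{p+p'}{q+q'}$ between neighbors
$\frac pq$ and $\frac{p'}{q'}$. Denominators add in this process, as the
sizes of matrices do in a direct sum. The resulting AF algebra $\A$ was
introduced by Mundici \cite{Mu1} and, independently, by Boca \cite{Bo}.

The main result of \cite{Bo}, contained in its Propositions 4 and 7 and
Corollary 12, describes $\Prim\A$. There is one primitive ideal for each
irrational $\theta\in(0,1)$, whose quotient is the Effros--Shen algebra
$\FF_\theta$ of \cite{ES}. There are three for each rational in $(0,1)$ and
two for each endpoint, again with explicit quotients. The maximal ideals
form a copy of $[0,1]$.

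The proof in \cite{Bo} uses Bratteli's correspondence between ideals and
subdiagrams, his criterion for primitivity, a case analysis of consecutive
floors, and two approximation lemmas for the topology. Mundici's proof
(\cite{Mu1,Mu2}, summarized in \cite[\S\S3--4]{Mu3}) identifies $K_0(\A)$
with a lattice-ordered group of piecewise linear functions, uses the
classification of the prime ideals of that group, and recovers the
quotients from Elliott's theorem.

None of these steps is needed here. In Section 1 we regard each $a\in\A$
as a matrix-valued function on the rationals. If $a$ comes from a finite
floor, then $\|a(s)\|$ is a step function of $s$, so $\|a(s)\|$ has
one-sided limits for every $a$. In Section 2 we see that a primitive ideal
agrees on the $n$th floor with the kernel of evaluation at a single
rational $s_n$. The sequence $(s_n)$ has a subsequence which is increasing,
constant or decreasing. This gives the classification, and explains why a
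rational occurs three times. Primitivity of the listed ideals then follows
formally. Section 3 reads the whole Jacobson topology off the same step
functions.

Some ingredients have appeared before. The evaluations at rationals were
used by Eckhardt \cite{Ec}, who studied their traces as functions on
$[0,1]$. Convergence of ideals through their quotient norms goes back to
Fell \cite{Fe}, and was studied for $\A$ by Aguilar \cite{Ag}. Both
\cite{Ec} and \cite{Ag} take the description of the ideals from \cite{Bo}.
From \cite{Bo} we keep the observation that only adjacent summands survive
in a primitive quotient, and the grouping of floors by partial quotients.

The other result announced in the abstract of \cite{Bo} is the
construction of projections with $E_nE_{n\pm1}E_n\le\tau E_n$. Section 4
proves the full list of relations behind this inequality by one tensor
computation. We do not discuss the dimension group or the traces.

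Ideals are closed and two-sided. We use the following general facts; see
\cite{Di} for the first three and \cite{Br} for the last.
\begin{itemize}
\item[(F1)] Injective $*$-homomorphisms of $C^*$-algebras are isometric.
Thus two $*$-homomorphisms with the same kernel define the same seminorm.
\item[(F2)] If $P$ is a primitive ideal of $A$ and $aAb\subseteq P$, then
$a\in P$ or $b\in P$.
\item[(F3)] A proper ideal is the intersection of the primitive ideals
containing it.
\item[(F4)] An inductive limit of finite-dimensional $C^*$-algebras is
determined by the sizes of the summands and the multiplicities of the
embeddings.
\end{itemize}

\section{The Farey AF algebra as an algebra of matrix functions}

Put $Q=\mathbb Q\cap[0,1]$ and let $q(r)$ be the denominator of $r\in Q$.
Let $V_0=\{\frac01,\frac11\}$. A \emph{gap of floor $n$} is an open
interval between consecutive elements of $V_n$, and $V_{n+1}$ is obtained
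from $V_n$ by adding the mediant of the endpoints of each gap. By
induction, a gap $(\frac pq,\frac{p'}{q'})$ of floor $n$ satisfies
\begin{equation}\label{farey}
p'q-pq'=1,\qquad q+q'\ge n+2 .
\end{equation}
So these fractions are reduced, and the gap has length
$\frac1{qq'}\le\frac1{n+1}$. A fraction $\frac uv$ inside it has
$v=q(p'v-uq')+q'(uq-pv)\ge n+2$. Hence $\bigcup_nV_n=Q$.

Let $\A_n=\bigoplus_{r\in V_n}\M_{q(r)}$, with elements written as
functions $r\mapsto a(r)$. Embed $\A_n$ in $\A_{n+1}$ by keeping the values
on $V_n$ and setting
\begin{equation}\label{rule}
a(s)=a(r)\oplus a(r')\qquad\text{if $s$ is the mediant of the gap $(r,r')$.}
\end{equation}
Number each $V_n$ from $0$ to $2^n$. The Bratteli diagram then joins
$(n,k)$ to $(n+1,\ell)$ when $|2k-\ell|\le1$, so $\A=\varinjlim\A_n$ is the
algebra of \cite{Bo}. Iterating \eqref{rule} defines $a(s)$ for all
$a\in\A_n$ and $s\in Q$.

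\begin{lemma}\label{step}
If $a\in\A_n$ and $s\in Q$ lies in a gap $(r,r')$ of floor $n$, then
\[
\|a(s)\|=\max\{\|a(r)\|,\|a(r')\|\}.
\]
\end{lemma}

\begin{proof}
By \eqref{rule} and induction on the floor where $s$ first appears, $a(s)$
is a direct sum of copies of $a(r)$ and $a(r')$ in which both occur.
\end{proof}

We may therefore identify $\A$ with the closure of $\bigcup_n\A_n$ in the
algebra of bounded functions $s\mapsto a(s)\in\M_{q(s)}$ on $Q$, with
pointwise operations and the supremum norm.

Let $X$ be the ordered set obtained from $[0,1]$ by inserting a point
$\theta^-$ immediately before each rational $\theta>0$ and a point
$\theta^+$ immediately after each rational $\theta<1$. From now on gaps
are intervals of $X$. For $x\in X$ set
\[
V_n(x)=\begin{cases}\{x\}&\text{if $x\in V_n$,}\\
\{r,r'\}&\text{if $x$ lies in the gap $(r,r')$ of floor $n$.}\end{cases}
\]
We say that a sequence $(s_j)$ in $Q$ \emph{approaches}
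\begin{itemize}
\item a rational $\theta$, if $s_j=\theta$ for large $j$;
\item $\theta^-$ or $\theta^+$, if it tends to $\theta$ strictly from the
left or from the right, respectively;
\item an irrational $\theta$, if it tends to $\theta$.
\end{itemize}
Every $x\in X$ is approached by some sequence $(s_j)$, and then, for each
$n$, $V_n(s_j)=V_n(x)$ for large $j$. Define $\|a\|_x=\lim_j\|a(s_j)\|$.
By Lemma \ref{step},
\begin{equation}\label{key}
\|a\|_x=\max_{r\in V_n(x)}\|a(r)\|\qquad\text{for } a\in\A_n .
\end{equation}
By density the limit exists for all $a\in\A$ and does not depend on the
sequence chosen. It is a $C^*$-seminorm with $\|a\|_x\le\|a\|$ and
$\|1\|_x=1$, so
\[
I_x=\{a\in\A:\|a\|_x=0\}
\]
is a proper ideal. These are the ideals denoted by $I_\theta$ and
$I_\theta^\pm$ in \cite{Bo}. If $z_{n,r}$ is the unit of the summand of
$\A_n$ at $r$, then \eqref{key} gives
\begin{equation}\label{unit}
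z_{n,r}\notin I_x\iff r\in V_n(x).
\end{equation}

\section{The primitive ideals of $\A$ and their quotients}

Let $\theta=[d_1,d_2,\ldots]\in(0,1)$ be irrational. Its convergents are
$\frac{p_0}{q_0}=\frac01$, $\frac{p_1}{q_1}=\frac1{d_1}$ and
$\frac{p_{j+1}}{q_{j+1}}=\frac{d_{j+1}p_j+p_{j-1}}{d_{j+1}q_j+q_{j-1}}$,
and they lie alternately below and above $\theta$. The Effros--Shen algebra
is
\[
\FF_\theta=\varinjlim_{j\ge1}\ \M_{q_j}\oplus\M_{q_{j-1}},\qquad
(b,c)\mapsto(b^{\oplus d_{j+1}}\oplus c,\ b).
\]
For positive integers $q,q'$ put
\[
\A_{(q,q')}=\varinjlim_{j\ge0}\ \M_q\oplus\M_{q'+jq},\qquad
(b,c)\mapsto(b,\ b\oplus c).
\]
In particular $\A_{(1,1)}$ is the unitization $\widetilde\K$ of the compact
operators.

\begin{proposition}\label{quot}
{\em (i)} If $\theta$ is irrational, then $\A/I_\theta\cong\FF_\theta$.

{\em (ii)} Let $\theta=\frac pq\in(0,1)$ be reduced, and let
$0<\bar p<q$ satisfy $p\bar p\equiv1\pmod q$. Then
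\[
\A/I_\theta\cong\M_q,\qquad \A/I_{\theta^-}\cong\A_{(q,\bar p)},\qquad
\A/I_{\theta^+}\cong\A_{(q,q-\bar p)}.
\]

{\em (iii)} $\A/I_0\cong\A/I_1\cong\C$ and
$\A/I_{0^+}\cong\A/I_{1^-}\cong\widetilde\K$.
\end{proposition}

\begin{proof}
By \eqref{key}, the image of $\A_n$ in $\A/I_x$ is
$\B_n=\bigoplus_{r\in V_n(x)}\M_{q(r)}$, and $\A/I_x=\varinjlim\B_n$. If
$x\in Q$, then $\B_n=\M_{q(x)}$ for large $n$, as required.

Otherwise $x$ lies in a gap on every floor. On passing to the next floor,
one endpoint of this gap is kept and the other is replaced by the mediant.
Write the value at the kept endpoint first. By \eqref{rule}, the inclusion
$\B_n\to\B_{n+1}$ is
\begin{equation}\label{move}
(b,c)\mapsto(b,\ b\oplus c),
\end{equation}
up to the order of the blocks, which is irrelevant by (F4).

(i) Since $\theta<\frac1{d_1}$, the first gaps containing $\theta$ are
$(0,\frac1i)$, $1\le i\le d_1$. The last of these has endpoints
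$\frac{p_0}{q_0}$ and $\frac{p_1}{q_1}$. Suppose we have reached a gap with
endpoints $\frac{p_{j-1}}{q_{j-1}}$ and $\frac{p_j}{q_j}$. The successive
mediants
\[
\frac{ip_j+p_{j-1}}{iq_j+q_{j-1}},\qquad 1\le i\le d_{j+1},
\]
move monotonically from $\frac{p_{j-1}}{q_{j-1}}$ to
$\frac{p_{j+1}}{q_{j+1}}$, so $\theta$ separates each of them from
$\frac{p_j}{q_j}$. Thus $\frac{p_j}{q_j}$ is kept for $d_{j+1}$ steps,
after which the other endpoint is $\frac{p_{j+1}}{q_{j+1}}$. These steps
compose to $(b,c)\mapsto(b,\,b^{\oplus d_{j+1}}\oplus c)$. After exchanging
the two summands, this is the connecting map of $\FF_\theta$.

(ii) Let $\theta$ first appear on floor $m$, as the mediant of
$\frac{p'}{q'}<\frac{p''}{q''}$. From $pq'-p'q=1$ and $q'+q''=q$ we get
$q'=\bar p$ and $q''=q-\bar p$. For $x=\theta^-$ we have
$\B_m=\M_q\oplus\M_{q'}$, and for $x=\theta^+$ we have
$\B_m=\M_q\oplus\M_{q''}$. In both cases $\theta$ is kept at all later
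steps, so \eqref{move} gives the stated limits.

(iii) For $x=0^+$ or $1^-$ argue as in (ii), starting from
$\B_0=\C\oplus\C$.
\end{proof}

\begin{proposition}\label{prim}
The map $x\mapsto I_x$ is a bijection of $X$ onto $\Prim\A$. The only
strict inclusions among these ideals are
$I_{\theta^\pm}\subsetneq I_\theta$, with $\theta$ rational.
\end{proposition}

\begin{proof}
Let $P$ be primitive. The set $L_n=\{r\in V_n:z_{n,r}\notin P\}$ is
nonempty because $1\notin P$. If $r\ne r'$ belong to $L_n$, then
$z_{n,r}\A z_{n,r'}\ne0$ by (F2). So $z_{n,r}$ and $z_{n,r'}$ are both
nonzero at some $s\in Q$, and by \eqref{unit} the points $r,r'$ are
neighbors in $V_n$. Thus $L_n$ is a single point or a pair of neighbors;
that is, $L_n=V_n(s_n)$ for some $s_n\in Q$.

It follows that the quotient map by $P$ and evaluation at $s_n$ have the
same kernel in $\A_n$. By (F1),
\[
\|a+P\|=\|a(s_n)\|\qquad\text{for } a\in\A_m,\ n\ge m .
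\]
Choose a constant or strictly monotone subsequence of $(s_n)$. It
approaches some $x\in X$, so $\|a+P\|=\|a\|_x$ on $\bigcup_m\A_m$, and
hence on $\A$. Therefore $P=I_x$.

Next, \eqref{key} and \eqref{unit} show that $I_x\subseteq I_y$ if and only
if $V_n(y)\subseteq V_n(x)$ for all $n$. If a rational $t$ lies strictly
between $x$ and $y$, this condition fails as soon as $t\in V_n$. The only
pairs of distinct points with no rational strictly between them are
$\{\theta,\theta^+\}$ and $\{\theta,\theta^-\}$. For these,
$V_n(\theta)\subseteq V_n(\theta^\pm)$ for all $n$, strictly for large $n$.
This proves injectivity and the assertion about inclusions.

Finally, by (F3), $I_x$ is the intersection of the primitive ideals
containing it. We have shown that at most one of them is strictly larger
than $I_x$. So $I_x$ must itself be one of them.
\end{proof}

\section{The hull-kernel topology on $\Prim\A$}

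Identify $\Prim\A$ with $X$. By definition, the open sets of the
hull-kernel (Jacobson) topology are the unions of sets
\[
O(a)=\{x:a\notin I_x\}=\{x:\|a\|_x>0\},\qquad a\in\A .
\]
For $r\in V_n$ let $U_n(r)=\{x:r\in V_n(x)\}$. This is the interval of $X$
consisting of $r$ and the gaps of floor $n$ adjacent to $r$.

\begin{proposition}\label{top}
The intervals $U_n(r)$ form a base for the topology of $\Prim\A$.
\end{proposition}

\begin{proof}
By \eqref{unit}, $U_n(r)=O(z_{n,r})$ is open. Suppose $\|a\|_x=2\delta>0$,
and choose $n$ and $b\in\A_n$ with $\|a-b\|<\delta$. By \eqref{key} some
$r\in V_n(x)$ has $\|b(r)\|>\delta$. For every $y\in U_n(r)$ we then have
$\|a\|_y\ge\|b(r)\|-\|a-b\|>0$. Thus $x\in U_n(r)\subseteq O(a)$.
\end{proof}

\begin{cor}
The map $\theta\mapsto I_\theta$ is a homeomorphism of $[0,1]$ onto the
space of maximal ideals of $\A$. In particular $I_{\theta_j}\to I_\theta$
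if and only if $\theta_j\to\theta$. For $S\subseteq[0,1]$, one has
$\bigcap_{t\in S}I_t\subseteq I_\theta$ if and only if
$\theta\in\overline S$.
\end{cor}

\begin{proof}
The maximal ideals are the $I_\theta$, by Proposition \ref{prim}. For each
$n$ the sets $U_n(r)\cap[0,1]$ cover $[0,1]$ by relatively open intervals
of length at most $\frac2{n+1}$. Together they therefore form a base for
the usual topology.
\end{proof}

\begin{remark}
By Proposition \ref{prim}, the point $I_\theta$ is closed, and the closure
of $\{I_{\theta^\pm}\}$ is $\{I_{\theta^\pm},I_\theta\}$. Remark 8(ii) in
the arXiv version of \cite{Bo} has these inclusions reversed. This does not
affect the results of that paper reproved here.
\end{remark}

\section{Signed digits and braiding relations}

We now use the path model of $\A$, as in \cite[\S6]{Bo}. Add a root
$(-1,0)$ above floor $0$. Encode a path from the root through
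$(0,k_0),\ldots,(N,k_N)$ by the digits
$\varepsilon_i=k_i-2k_{i-1}\in\{-1,0,1\}$, where $k_{-1}=0$. We write the
digits as $-,0,+$. The endpoint $k_N$ is the \emph{value}
$\sum_i2^{N-i}\varepsilon_i$ of the word
$\varepsilon_0\ldots\varepsilon_N$. Every word with value in $[0,2^N]$
comes from a path, since $k_i<0$ forces $k_{i+1}<0$ and $k_i>2^i$ forces
$k_{i+1}>2^{i+1}$. (For the corresponding count of signed binary
expansions, see \cite{Mo}.)

Let $H=\C^3$ have orthonormal basis $|-\rangle,|0\rangle,|+\rangle$, and
let $H_{N,k}\subseteq H^{\otimes(N+1)}$ be spanned by the words of value
$k$. Then
\[
H_{N+1,\ell}=\bigoplus_{2k+\varepsilon=\ell}H_{N,k}\otimes|\varepsilon\rangle .
\]
So by (F4) we may take $\A_N=\bigoplus_{0\le k\le2^N}B(H_{N,k})$, with
embeddings given by restricting $a\otimes1$. Any operator on
$H^{\otimes(N+1)}$ which preserves values restricts to an element of
$\A_N$. Restriction is a $*$-homomorphism compatible with the embeddings.
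Hence identities between such operators remain true in $\A$.

Boca's elements $e_n,g_n,f_n$ are the projections onto the words with
$\varepsilon_n=-,0,+$, respectively. His partial isometries $v_n$
$(n\ge0)$ and $w_n$ $(n\ge1)$ act in positions $n,n+1$ by
\[
v_n:|0\,{+}\rangle\mapsto|{+}\,{-}\rangle,\qquad
w_n:|0\,{-}\rangle\mapsto|{-}\,{+}\rangle,
\]
and annihilate the other pairs of digits. All these operators preserve
values. Given $\tau\in(0,\frac14]$, choose $\lambda>0$ with
$\tau=\lambda/(1+\lambda)^2$. Put
\[
E_n=\frac{v_n^*v_n+\sqrt\lambda\,(v_n+v_n^*)+\lambda v_nv_n^*}{1+\lambda},
\]
and define $F_n$ in the same way from $w_n$.

\begin{proposition}
The $E_n$ and $F_n$ are nonzero projections in $\A$ with $E_nF_n=0$. Any
two of them whose indices differ by at least $2$ commute. Moreover,
\begin{align*}
E_nE_{n+1}E_n&=\tau E_ne_{n+2}, & E_{n+1}E_nE_{n+1}&=\tau E_{n+1}g_n,\\
F_nF_{n+1}F_n&=\tau F_nf_{n+2}, & F_{n+1}F_nF_{n+1}&=\tau F_{n+1}g_n,\\
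E_nF_{n+1}E_n&=\lambda\tau E_nf_{n+2}, &
F_{n+1}E_nF_{n+1}&=\lambda\tau F_{n+1}f_n,\\
F_nE_{n+1}F_n&=\lambda\tau F_ne_{n+2}, &
E_{n+1}F_nE_{n+1}&=\lambda\tau E_{n+1}e_n,
\end{align*}
and $E_nGF_n=F_nGE_n=0$ for $G\in\{E_{n\pm1},F_{n\pm1}\}$. In particular
$E_nE_{n\pm1}E_n\le\tau E_n$.
\end{proposition}

\begin{proof}
As is customary for tensor representations of Temperley--Lieb algebras
(see, e.g., \cite{By}), identify a vector $\sum\xi_{ij}|i\,j\rangle$ in
$H\otimes H$ with the matrix $\xi=\sum\xi_{ij}m_{ij}$, where the $m_{ij}$
are matrix units. In positions $n,n+1$, the operators $E_n$ and $F_n$ are
the rank-one projections $P_\alpha$ and $P_\beta$ onto the orthonormal
vectors
\[
\alpha=\frac{m_{0+}+\sqrt\lambda\,m_{+-}}{\sqrt{1+\lambda}},\qquad
\beta=\frac{m_{0-}+\sqrt\lambda\,m_{-+}}{\sqrt{1+\lambda}} .
\]
This gives orthogonality and commutation. The projections remain nonzero in
$\A$, because the words $0\ldots0\,{+}$ and ${+}\,0\ldots0\,{-}$ of length
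$n+2$ are paths.

For real unit vectors $\xi,\eta\in H\otimes H$, define maps
$H\to H^{\otimes3}$ by $S_\xi h=\xi\otimes h$ and
$T_\eta h=h\otimes\eta$. Then $S_\xi S_\xi^*=P_\xi\otimes1$ and
$T_\eta T_\eta^*=1\otimes P_\eta$. The $(i,k)$ entry of $T_\eta^*S_\xi$ is
$\sum_j\xi_{ij}\eta_{jk}$, so $T_\eta^*S_\xi$ is the matrix product
$\xi\eta$. Therefore, for $\xi,\eta,\zeta\in\{\alpha,\beta\}$,
\begin{align}
(P_\xi\otimes1)(1\otimes P_\eta)(P_\zeta\otimes1)
&=|\xi\rangle\langle\zeta|\otimes(\xi\eta)^*(\zeta\eta),\label{left}\\
(1\otimes P_\xi)(P_\eta\otimes1)(1\otimes P_\zeta)
&=(\eta\xi)(\eta\zeta)^*\otimes|\xi\rangle\langle\zeta|.\label{right}
\end{align}
The four matrix products that occur are
\[
\alpha^2=\sqrt\tau\,m_{0-},\quad \beta^2=\sqrt\tau\,m_{0+},\quad
\alpha\beta=\sqrt{\lambda\tau}\,m_{++},\quad
\beta\alpha=\sqrt{\lambda\tau}\,m_{--}.
\]
For $\xi=\zeta$, substituting them in \eqref{left} and \eqref{right} gives
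the four displayed lines of the statement, in order. For $\xi\ne\zeta$, the
matrices $\xi\eta$ and $\zeta\eta$ occupy different rows, while $\eta\xi$
and $\eta\zeta$ occupy different columns. So both \eqref{left} and
\eqref{right} vanish. The final inequality holds because $e_{n+2}$ and
$g_{n-1}$ are projections commuting with $E_n$.
\end{proof}

\end{document}
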